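# Sums and extremes of long-range dependent infinitely divisible sequences: an independence threshold and new joint limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Tang studied the joint limit of the sum and the maximum for infinitely divisible sequences driven by a null-recurrent Markov chain of index $\beta$. We strengthen both of their main theorems.

For every Lévy measure with finite variance, the sum is asymptotically independent of the exact values and positions of the $n^\theta$ largest observations whenever $\theta<1-\beta$. This exponent cannot be improved in general. For regularly varying Lévy measures, we obtain the joint limit for every tail index and for signed and unbounded kernels, which produces a new family of random sup measures. We also settle the borderline case that Bai and Tang left open, and determine exactly when the sum and the maximum are asymptotically independent.

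## 1. The model and previous results

Let $(P_i)$ be the laws on $\mathsf E=\mathbb Z^{\mathbb N_0}$ of an irreducible, aperiodic, null-recurrent Markov chain, with invariant measure $\pi$ normalized by $\pi_0=1$. The measure $\mu=\sum_i\pi_iP_i$ is invariant under the shift $T$.

A path $s$ *visits* time $k$ if $s_k=0$. Put $A=\{s_0=0\}$ and $\varphi(s)=\inf\{k\ge1:s_k=0\}$. We assume that $\bar F(n)=P_0(\varphi>n)$ is regularly varying with index $-\beta$, where $0<\beta<1$. Set
$$w_n=\mu(\varphi\le n)=\sum_{k=0}^{n-1}\bar F(k)\sim\frac{n\bar F(n)}{1-\beta},\qquad \gamma_n=\frac n{w_n}.$$

Let $\rho\neq0$ be any Lévy measure, and write
$$\bar\rho(y)=\rho(|x|>y),\qquad v(y)=\int_{|x|\le y}x^2\rho(dx).$$
Let $\Pi$ be a Poisson process on $\mathbb R\times\mathsf E$ with intensity $\lambda=\rho\otimes\mu$, and let $\tilde\Pi=\Pi-\lambda$.

Let $f:\mathsf E\to\mathbb R$ be measurable and vanish off $A$. Let $\xi$ have the law of $f$ under $P_0$. We assume that $\xi$ has all moments, and put $m=E\xi$. The process is
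$$X_k=\int_{|x|>1}xf(T^ks)\,\Pi(dx,ds)+\int_{|x|\le1}xf(T^ks)\,\tilde\Pi(dx,ds).$$
Its sup measure is $M_n(B)=\max_{k/n\in B}X_k$, for open $B\subset[0,1]$. We use the sup-vague topology on $SM[0,1]$ and the $J_1$ topology on $D[0,1]$.

For i.i.d. sequences, Chow and Teugels [5] showed that sum and maximum are asymptotically independent unless the sum has a stable limit with positive jumps. For the present model, limits of sums are in [12] and [13, Theorem 9.4.7]. Limits of $M_n$ with $f=1_A$ are in [7, 14] for regularly varying tails, and in [3, 4] for certain tails in the Gumbel domain.

To my knowledge, the best joint results are those of Bai and Tang [1]. They assume that $f=1_A$, that $\rho$ is symmetric with a regularly varying tail of index $-\alpha$, and that
$$\sup_n nP_0(\varphi=n)/\bar F(n)<\infty.\tag{D}$$
Their Theorem 3.1 gives independent limits when the variance is finite. Their Theorem 3.2 states a dependent limit for $\alpha<2$, under a further condition on $\rho$ near zero. They leave open the case $\alpha=2$ with infinite variance.

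No result below assumes symmetry, (D), or a condition near zero.

## 2. Results

We use the following two conditions.

**(G)** The function $v$ is slowly varying at infinity. In this case choose $a_n\to\infty$ with $w_nv(a_n)\sim a_n^2$.

**(R$_\alpha$)** The function $\bar\rho$ is regularly varying with index $-\alpha<0$, and $\rho((y,\infty))/\bar\rho(y)\to c_+=1-c_-\in[0,1]$. In this case choose $b_n$ with $w_n\bar\rho(b_n)\to1$. If $\alpha<2$, put $a_n=b_n$. If $\alpha\ge2$, then (G) holds and defines $a_n$.

Condition (G), and (R$_\alpha$) with $\alpha<2$, are the classical domain-of-attraction conditions, written for $\rho$. The normalized sum is
$$Z_n(t)=\frac1{a_n\gamma_n}\sum_{k\le nt}\Big(X_k-m\int_{1<|x|\le a_n}x\,\rho(dx)\Big),\qquad 0\le t\le1 .$$
Let $B_H$ be fractional Brownian motion with $H=(1+\beta)/2$ and $EB_H(1)^2=1$. Put $\kappa^2=2/(\Gamma(2-\beta)\Gamma(2+\beta))$.

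### How many extremes is the sum independent of?

A *selection rule of size $r$* is a finite deterministic family $(B_i,g_i,r^{(i)})$. Here $B_i\subset\{1,\dots,n\}$, the function $g_i:\mathbb R\to\mathbb R$ is Borel, $1\le r^{(i)}\le|B_i|$, and $\sum_i r^{(i)}=r$.

Let $K_i$ consist of the $r^{(i)}$ indices $k\in B_i$ with the largest $g_i(X_k)$, ties being broken by index. The *record* of the rule is
$$\mathcal O=\big(\{(k,X_k):k\in K_i\}\big)_i .$$
Examples are the $r$ largest observations, the $r$ smallest, and the maxima of $r$ blocks, always with their positions.

We say that $Z_n\Rightarrow Z$ *independently of* $\mathcal O_n$ if
$$E[\Phi(Z_n)\mid\mathcal O_n]\to E\Phi(Z)\quad\text{in }L^1$$
for every bounded continuous $\Phi$ on $D[0,1]$. The record is not normalized and need not have a limit law.

**Theorem 1.** Let $\mathcal O_n$ be the record of a rule of size $r_n$. Assume one of the following.

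- (a) $\int x^2\rho(dx)<\infty$ and $r_n=o(w_n/\log^2n)$.
- (b) (G) holds, $r_n=O(n^\theta)$ for some $\theta<1-\beta$, and $v(a_n/\sqrt{r_n})\sim v(a_n)$.

Then $Z_n\Rightarrow m\kappa B_H$ independently of $\mathcal O_n$.

For bounded $r_n$, condition (b) is just (G). Since $w_n=n^{1-\beta+o(1)}$, condition (a) allows $r_n=\lfloor n^\theta\rfloor$ for every $\theta<1-\beta$. Beyond this exponent, the record can determine the sum.

**Theorem 2.** In each case below there are functions $\psi_n$ such that $Z_n(1)-\psi_n(\mathcal O_n)\to0$ in probability.

- (a) $\int x^2\rho(dx)<\infty$, $r_n/w_n\to\infty$, and $\mathcal O_n$ comes from a suitable rule of size $r_n$.
- (b) $\rho=\delta_1$, $f=1_A$, $1-\beta<\theta<1$, and $\mathcal O_n$ records the $\lfloor n^\theta\rfloor$ largest observations.

### Joint limits for general kernels

We consider two classes of kernels.

**(K$_\infty$)** The kernel $f$ is bounded. Put $e_\pm=\operatorname{ess\,sup}\xi^\pm$.

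**(K$_p$)**, for $0<p<\infty$. The value $f(s)$ depends only on $(s_0,\dots,s_\varphi)$, and for some $e_\pm\in[0,\infty)$,
$$-y^{-p}\log P(\pm\xi>y)\to e_\pm^{-p}\in(0,\infty]\qquad(y\to\infty).$$
An example is $f=1_A(\log\varphi)^{1/p}$.

Put $l_n=(\log n)^{1/p}$, with $1/\infty=0$, and $\hat x=e_+x^++e_-x^-$. Let $q$ be the conjugate exponent of $p$ if $1<p\le\infty$, and let $q=\infty$ if $p\le1$. Put
$$\beta_\ell=1-\ell(1-\beta),\qquad \ell_\beta=\max\{\ell:\beta_\ell>0\}.$$

Let $\sigma$ be a subordinator with $Ee^{-y\sigma(t)}=e^{-ty^\beta}$, and let $L$ be its inverse. Let $V$ be independent of $\sigma$, with $P(V\le t)=t^{1-\beta}$ on $[0,1]$. Define
$$\Lambda(t)=\frac{L((t-V)^+)}{\Gamma(2-\beta)},\qquad \mathcal R=\big(V+\overline{\sigma([0,\infty))}\big)\cap[0,1].$$
Let $(U_j)$ be a Poisson process with intensity
$$\nu_\alpha(dx)=\alpha|x|^{-\alpha-1}(c_+1_{x>0}+c_-1_{x<0})\,dx,$$
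marked by independent copies $(\Lambda_j,\mathcal R_j)$ of $(\Lambda,\mathcal R)$. Write $\mathcal R_S=\bigcap_{j\in S}\mathcal R_j$. For nonempty open $B$, define
$$\eta(B)=0\vee\sup\Big\{\beta_{|S|}^{1/p}\,\big\|(\hat U_j)_{j\in S}\big\|_q:\ 1\le|S|\le\ell_\beta,\ \mathcal R_S\cap B\ne\emptyset\Big\}.$$

**Theorem 3.** Assume (R$_\alpha$) with $\alpha>0$ and (K$_p$) with $0<p\le\infty$. Then
$$\big(Z_n,\ M_n/(b_nl_n)\big)\Rightarrow(Z,\eta)\quad\text{in }D[0,1]\times SM[0,1].$$

- (a) If $\alpha\ge2$, with finite or infinite variance, then $Z=m\kappa B_H$ is independent of $\eta$.
- (b) If $\alpha<2$, then $Z$ is the uniform limit in probability, as $\epsilon\downarrow0$, of
$$Z^\epsilon(t)=m\sum_{|U_j|>\epsilon}U_j\Lambda_j(t)-mt\int_{\epsilon<|x|\le1}x\,\nu_\alpha(dx).$$
If also $m\neq0$ and $c_+e_++c_-e_->0$, then $Z$ and $\eta$ are dependent.

For $f=1_A$, $\eta$ is a multiple of the sup measure of Samorodnitsky and Wang [14]. For $p\le1$ only singletons $S$ matter, so for every $\beta$ it is a multiple of the Fréchet sup measure of [7].

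For $1<p<\infty$, the transition at $\beta=1/2$ found in [14] moves to
$$\beta_c=1/(2-2^{1-p}).$$
Indeed, sets of size $\ell$ can beat singletons only if $\ell^{p-1}\beta_\ell>\beta$. The left side is log-concave in $\ell$ and equals $\beta$ at $\ell=1$, and $2^{p-1}\beta_2>\beta$ exactly when $\beta>\beta_c$. The sup measures with $\beta>\beta_c$ appear to be new even as marginal limits.

**A correction.** In Theorem 3.2 of the arXiv version of [1], the limit sup measure does not involve the signs of the jumps. The joint law stated there is therefore invariant under $Z\mapsto-Z$. The true law is not: for $f=1_A$ and $c_+>0$, Section 7 shows that
$$P\big(Z(1)>0\mid\eta([0,1])>y\big)\to1\qquad(y\to\infty).\tag{2.1}$$
The thinning identity used in [1] holds for the sup measure alone, but not jointly with the sum. In the notation of [1], one must keep only the terms with $\varepsilon_j=1$ in the sup measure and multiply it by $2^{1/\alpha}$.

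### The dichotomy

**Theorem 4.** Assume $f\ge0$ and (R$_\alpha$) with $\alpha<2$ and $c_+=0$. Let $\mathcal O_n$ come from a rule of size $r_n=o(w_n)$ in which every $g_i(x)=x$. Then $Z_n\Rightarrow Z$ independently of $\mathcal O_n$, with $Z$ as in Theorem 3(b).

**Corollary 5.** Let $f=1_A$, and assume either (G) or (R$_\alpha$) with $\alpha<2$. Then $Z_n$ converges independently of $\max_{k\le n}X_k$ if and only if (G) holds or $c_+=0$. In that case, any convergence $(M_n-d_n)/d_n'\Rightarrow M$ in $SM[0,1]$ holds jointly with $Z_n\Rightarrow Z$, with $M$ and $Z$ independent.

This is the analogue of the Chow–Teugels dichotomy for this model. For noise without a Gaussian part, it also turns the extremal limit theorems of [3, 4] into joint sum–max theorems.

## 3. Preliminaries

We write "whp" for "with probability tending to one". Standard facts on regular variation [2] are used freely. We also use the following.

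- The set $\mathcal R$ almost surely misses any given point, and $\mathcal R_S=\emptyset$ almost surely if $|S|>\ell_\beta$ [14, Section 3].
- To prove convergence in $D[0,1]\times SM[0,1]$, it suffices to prove joint convergence of the first coordinate and the values of the second on finitely many open intervals. Only intervals $I$ for which the limit satisfies $M(I)=M(\bar I)$ almost surely are needed. See [11, Theorem 3.2] and [1, Section 4.1].
- Let $u(d)=P_0(s_d=0)$. If $\beta>1/2$, then $u(d)\sim\sin(\pi\beta)/(\pi d\bar F(d))$ [6].

We prove convergence independently of $\mathcal O_n$ by checking the following property.

**(C)** Along any subsequence, and for any events $E_n\in\sigma(\mathcal O_n)$ with $\inf_n P(E_n)>0$, the law of $Z_n$ given $E_n$ converges to that of $Z$.

To see that this suffices, apply (C) to the events on which $E[\Phi(Z_n)\mid\mathcal O_n]-E\Phi(Z)$ is above $\delta$, or below $-\delta$.

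For a path $s$, let $R_n(s)$ be the set of times in $\{1,\dots,n\}$ that it visits. Put
$$\Lambda_n(t,s)=\gamma_n^{-1}\sum_{k\le nt}f(T^ks),\qquad \mu_n=\mu(\,\cdot\mid\varphi\le n).$$

**Lemma 6.**

- (a) Under $\mu_n$, we have $(\Lambda_n,R_n/n)\Rightarrow(m\Lambda,\mathcal R)$, with the Hausdorff metric on the second coordinate.
- (b) For integers $j,d\ge1$, we have $\int|\sum_{k=1}^df\circ T^k|^j\,d\mu\le C_jw_d\gamma_d^j$.

*Proof.* Under $\mu_n$ we have $\varphi/n\Rightarrow V$. The path $T^\varphi s$ is independent of $\varphi$ and has law $P_0$. Let $0=\tau_0<\tau_1<\cdots$ be its visits.

Since $\gamma_n/\Gamma(2-\beta)\sim1/(\Gamma(1-\beta)\bar F(n))$, the stable limit theorem gives
$$n^{-1}\tau_{\lfloor t\gamma_n/\Gamma(2-\beta)\rfloor}\Rightarrow\sigma(t)\quad\text{in }J_1.$$
On nondecreasing paths, the inverse and the closed range are continuous at every strictly increasing unbounded path. Also $1\notin\mathcal R$ almost surely. This proves (a) for $f=1_A$; compare [1, Section 3.3].

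Under $P_0$, the sequence $\xi_i=f\circ T^{\tau_i}$ is stationary and ergodic, because it is a function of the shifted i.i.d. excursions. Hence $\max_{j\le C\gamma_n}|\sum_{i<j}(\xi_i-m)|=o(\gamma_n)$ almost surely, for each $C$. This gives (a) in general.

For (b), note that $P_0(\tau_i\le d)\le(1-\bar F(d))^i$. Therefore
$$\Big\|\sum_{i\ge0}|\xi_i|1_{\tau_i\le d}\Big\|_j\le\|\xi\|_{2j}\sum_{i\ge0}(1-\bar F(d))^{i/(2j)}\le C_j\gamma_d .$$
Now condition on the first visit and use $\mu(\varphi\le d)=w_d$. ∎

By (b), the moments of $\Lambda_n(t)$ converge. Invariance of $\mu$ and the formula $EL(t)^2=2t^{2\beta}/\Gamma(1+2\beta)$ give
$$E\Lambda(t)=t,\qquad E(\Lambda(t)-\Lambda(t'))^2=E\Lambda(|t-t'|)^2=\kappa^2|t-t'|^{1+\beta}.\tag{3.1}$$
Thus $E\Lambda(t)\Lambda(t')$ is the covariance of $\kappa B_H$.

For Borel $J\subset\mathbb R$ with $v_J=\int_Jx^2\rho(dx)<\infty$, put
$$Y_n^J(t)=\int_{x\in J}x\Lambda_n(t,s)\,d\tilde\Pi .$$
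For $a_n\ge1$ we then have
$$a_nZ_n=Y_n^{[-a_n,a_n]}+\int_{|x|>a_n}x\Lambda_n\,d\Pi.\tag{3.2}$$

**Lemma 7.** We have $E\sup_t|Y_n^J(t)|^2\le Cw_nv_J$. If $0<v_{J_n}<\infty$, the processes $Y_n^{J_n}/\sqrt{w_nv_{J_n}}$ are tight in $D[0,1]$.

*Proof.* The sequence $w_d\gamma_d^2$ is regularly varying with index $1+\beta$. By Lemma 6(b) and Potter's bound, an increment of $Y_n^J$ over $d$ steps has variance at most
$$Cv_Jw_d\gamma_d^2/\gamma_n^2\le Cw_nv_J(d/n)^{1+\beta/2}.$$
Kolmogorov's criterion bounds the second moment of a Hölder norm of the polygonal interpolation by $Cw_nv_J$. Both claims follow. ∎

The number of points $(x,s)\in\Pi$ with $|x|>y$ that visit a given time is Poisson with mean $\bar\rho(y)$. Its maximum $N_n^*(y)$ over the times $1,\dots,n$ therefore satisfies
$$P(N_n^*(y)\ge j)\le n\bar\rho(y)^j/j!.\tag{3.3}$$
In particular, $EN_n^*(y)^2=O(\log^2n)$ for fixed $y>0$. Also $EN_n^*(y_n)^2=O(1)$ if $\bar\rho(y_n)\le n^{-c}$ for some $c>0$.

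## 4. A decoupling inequality

Fix $n$ and $\epsilon>0$. The set $\mathbb X=\{|x|>\epsilon\}\times\{\varphi\le n\}$ has finite $\lambda$-measure. For $z=(x,s)$, write $R(z)=R_n(s)$.

**Proposition 8.** Let $\mathcal O$ be the record of a rule of size $r$. Let $h$ be a bounded measurable real function that vanishes off $\mathbb X$. Put
$$W=\int h\,d\tilde\Pi,\qquad\Theta=\max_{k\le n}\sum_{z\in\Pi:\,k\in R(z)}|h(z)|,\qquad\Xi=rE\Theta^2 .$$
For every $\sigma(\mathcal O)$-measurable $G$ with $|G|\le1$,
$$\big|E[Ge^{iW}]-EG\,Ee^{iW}\big|\le e^{\frac12\int h^2d\lambda}\big(\sqrt{10\Xi}+2\Xi\big).$$

The proof splits $W$ according to whether an added point can affect the record. Kabanov–Skorokhod integrals are used in a related way for Poisson hulls by Last and Molchanov [9]. The last step is the Stein–Tikhomirov argument for characteristic functions.

*Proof.* Condition on $\Pi$ outside $\mathbb X$. This does not change the law of $(W,\Theta)$, so it suffices to prove the bound conditionally. We may thus regard $\Pi$ as a finite Poisson process on $\mathbb X$.

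For a functional $F$ of $\Pi$, write $F^z=F(\Pi+\delta_z)$ and $D_zF=F^z-F$. For a bounded family $Q_z(\Pi)$, define
$$\boldsymbol\delta(Q)=\sum_{z\in\Pi}Q_z(\Pi-\delta_z)-\int Q_z\,\lambda(dz).$$
The Mecke formula, applied once and twice, gives the standard identities [8]
$$E[F\boldsymbol\delta(Q)]=E\int Q_zD_zF\,d\lambda,\qquad E\boldsymbol\delta(Q)^2=E\int Q_z^2\,d\lambda+E\iint D_yQ_z\,D_zQ_y\,d\lambda^2,\tag{4.1}$$
for bounded $F$.

**Step 1: the effect of one point.** Put
$$c_z=\sum_i\big(|R(z)\cap K_i|+|R(z)\cap K_i^z|\big),\qquad I_z=1_{c_z>0},\qquad J_{i,z}=K_i\triangle K_i^z .$$
Adding $z$ changes $X_k$ only for $k\in R(z)$. Hence $K_i\setminus R(z)$ and $K_i^z\setminus R(z)$ are initial segments of the same ordering of $B_i\setminus R(z)$, and one contains the other.

It follows that one of $K_i\setminus K_i^z$ and $K_i^z\setminus K_i$ lies in $R(z)$. These two sets have equal size, so
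$$\sum_i|J_{i,z}|\le2c_z.\tag{4.2}$$
In particular, $I_z=0$ implies $\mathcal O^z=\mathcal O$.

**Step 2: a variance bound.** Let $\lambda_h=|h|\lambda$ and $\vartheta=\max_k\lambda_h\{z:k\in R(z)\}$. Then $\vartheta\le E\Theta$. For a random set $J(\Pi)\subset\{1,\dots,n\}$ and a functional $F\ge0$, we have
$$\int|R(z)\cap J|\,\lambda_h(dz)\le\vartheta|J|,\qquad E\int F^z|R(z)\cap J^z|\,\lambda_h(dz)\le E[F\Theta|J|].\tag{4.3}$$
The second inequality follows from the Mecke formula.

Apply (4.3) with $J=K_i$ and with $h^2$ in place of $|h|$. The corresponding maximum is at most $\Theta^2$, so
$$E\int h(z)^2I_z\,\lambda(dz)\le2\Xi.\tag{4.4}$$

Since $c_z$ is integer valued,
$$|D_yI_z|\le|D_yc_z|\le\sum_i\big(|R(z)\cap J_{i,y}|+|R(z)\cap J_{i,y}^z|\big).$$
Integrate first in $z$, using (4.3) and (4.2). Then integrate in $y$, using (4.3) with $F=\vartheta+\Theta\le F^y$. This gives
$$E\iint|D_yI_z|\,\lambda_h(dz)\lambda_h(dy)\le2E\int(\vartheta+\Theta)c_y\,\lambda_h(dy)\le2rE(\vartheta+\Theta)^2\le8\Xi .$$
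As $|D_zI_y|\le1$, (4.1) and (4.4) yield
$$E\boldsymbol\delta(hI)^2\le10\Xi.\tag{4.5}$$

**Step 3: characteristic functions.** Let $\psi(t)=E[Ge^{itW}]$ and $\Psi(t)=\int(e^{ith}-1-ith)\,d\lambda$, so that $Ee^{itW}=e^{\Psi(t)}$.

We have $W=\boldsymbol\delta(hI)+\boldsymbol\delta(h(1-I))$, and $G^z=G$ when $I_z=0$. By (4.1),
$$\psi'(t)=iE[Ge^{itW}\boldsymbol\delta(hI)]+iE\Big[Ge^{itW}\int h(e^{ith}-1)(1-I_z)\,d\lambda\Big].$$
By (4.4) and (4.5), $|\psi'-\Psi'\psi|\le\sqrt{10\Xi}+2\Xi$ on $[0,1]$. Finally,
$$\psi(1)-e^{\Psi(1)}\psi(0)=\int_0^1e^{\Psi(1)-\Psi(t)}(\psi'-\Psi'\psi)(t)\,dt,$$
and $-\frac12\int h^2d\lambda\le\operatorname{Re}\Psi\le0$ on $[0,1]$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Under (G) we have $y^2\bar\rho(y)=o(v(y))$, so $w_n\bar\rho(a_n)\to0$. By (3.2), whp
$$Z_n=Z_n':=Y_n^{[-a_n,a_n]}/a_n .$$
Lemma 7 gives tightness. Tightness persists after conditioning on events whose probabilities are bounded below. To verify (C), it remains to identify the conditional finite-dimensional limits.

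Let $\mathsf L$ be a finite linear combination of evaluation maps. Put $\phi_n=\mathsf L\Lambda_n$ and $\phi=m\mathsf L\Lambda$. Fix $\epsilon\in(0,1)$, and let $[\,\cdot\,]$ denote clipping to $[-1/\epsilon,1/\epsilon]$.

In case (a), put $y_n=1/\epsilon$. In case (b), put $y_n=\epsilon_na_n/\sqrt{r_n}$, where $\epsilon_n\to0$ so slowly that $v(y_n)\sim v(a_n)$ and $\epsilon_n\ge1/\log n$. Since $a_n=n^{(1-\beta)/2+o(1)}$, in case (b) we have $y_n\ge n^c$ for some $c>0$ and all large $n$.

Define
$$h_n(x,s)=a_n^{-1}x\,1_{\epsilon<|x|\le y_n}[\phi_n(s)],\qquad W_n=\int h_n\,d\tilde\Pi .$$
The limit $\omega_\epsilon=\lim_n(v(y_n)-v(\epsilon))/v(a_n)$ exists, and it tends to $1$ as $\epsilon\downarrow0$. We have $\|h_n\|_\infty\to0$, and Lemma 6 gives $\int h_n^2d\lambda\to\omega_\epsilon E([\phi]^2)$. Hence
$$Ee^{iW_n}\to\exp\big(-\tfrac12\omega_\epsilon E([\phi]^2)\big).\tag{5.1}$$
Lemma 6 also gives
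$$\limsup_nE|\mathsf LZ_n'-W_n|^2\le(1-\omega_\epsilon)E\phi^2+E(\phi-[\phi])^2,\tag{5.2}$$
and the right side tends to $0$ with $\epsilon$.

We now check that $r_nE\Theta^2\to0$ for $h=h_n$. In case (a), $a_n^2\asymp w_n$ and $\Theta\le N_n^*(\epsilon)/(\epsilon^2a_n)$. So $E\Theta^2=O(\log^2n/w_n)$ by (3.3). In case (b),
$$\Theta\le(\epsilon a_n)^{-1}\big(\sqrt{y_n}\,N_n^*(\epsilon)+y_nN_n^*(\sqrt{y_n})\big).$$
Here $\bar\rho(\sqrt{y_n})$ decays at least like a power of $n$. So (3.3) gives $E\Theta^2=O(y_n^2/a_n^2)=o(1/r_n)$.

Apply Proposition 8 with $G=1_{E_n}$. Use (5.1) and (5.2), and let $\epsilon\downarrow0$. We obtain
$$E[e^{i\mathsf LZ_n}\mid E_n]\to e^{-E\phi^2/2}.$$
By (3.1), the limit equals $Ee^{i\mathsf L(m\kappa B_H)}$. ∎

### Proof of Theorem 2(a)

Sample $r_n$ indices independently and uniformly from $\{1,\dots,n\}$. The average of $X$ over these indices differs from $n^{-1}\sum_{k\le n}X_k$ by at most $\operatorname{Var}(X_1)/r_n$ in mean square. Some deterministic choice of indices does at least as well.

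Take these indices as singleton sets $B_i$. Since $n/(a_n\gamma_n)\asymp\sqrt{w_n}$, the resulting estimate of $Z_n(1)$ has mean square error $O(w_n/r_n)$. ∎

### Proof of Theorem 2(b)

We first show that $u(d)=O(d^{-c})$ for some $c>0$. Gnedenko's local limit theorem gives $\sup_dP_0(\tau_i=d)\le i^{-1/\beta+o(1)}$. Also $P_0(\tau_j\ge d)\le jE_0(\varphi\wedge d)/d=jw_d/d$. Thus
$$u(d)\le jw_d/d+\sum_{i>j}i^{-1/\beta+o(1)},$$
and we take $j=\lceil d^{\beta/2}\rceil$.

Here $N_k=X_k+1$ counts the points that visit $k$, so it is Poisson with mean one. Fix $\theta'\in(1-\beta,\theta)$. Choose integers $j_n\to\infty$ with $j_n=O(\log n)$ and
$$p_n:=P(N_1=j_n)=n^{\theta'-1+o(1)}.$$
This is possible because consecutive Poisson probabilities in this range differ by a factor $O(\log n)$. The expected number of $k\le n$ with $N_k\ge j_n$ is at most $2np_n=o(n^\theta)$. So whp the record contains every $k\le n$ with $N_k=j_n$.

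Put $g(x)=1_{x=j_n}-p_n-p_n(j_n-1)(x-1)$, and let $\nabla$ be the forward difference. Since $P(N_1=j_n-i)\le p_nj_n^i$, with equality for $i=1$, we have
$$Eg(N_1)=E\nabla g(N_1)=0,\qquad|E\nabla^ig(N_1)|\le p_n(1+j_n)^i\quad(i\ge2).$$
The Fock space covariance formula [10, Chapter 18] reads
$$\operatorname{Cov}(g(N_k),g(N_{k+d}))=\sum_{i\ge1}\frac{u(d)^i}{i!}\big(E\nabla^ig(N_1)\big)^2 .$$

Fix $0<\epsilon<\theta'-(1-\beta)$. For large $n$ and $d\ge n^\epsilon$, this covariance is at most $p_n^2u(d)^2(1+j_n)^4$, which is $o(p_n^2u(d))$ uniformly in $d$. For every $d$, it is at most $\operatorname{Var}g(N_1)\le p_n$.

Lemma 6(b) gives $\sum_{k,k'\le n}u(|k-k'|)=O(n^2/w_n)$. Hence
$$\operatorname{Var}\sum_{k\le n}g(N_k)\le3n^{1+\epsilon}p_n+o(p_n^2n^2/w_n)=o(p_n^2n^2/w_n).$$
Since $a_n\gamma_n\sim n/\sqrt{w_n}$, it follows that
$$Z_n(1)=\frac{\#\{k\le n:N_k=j_n\}-np_n}{a_n\gamma_n\,p_n(j_n-1)}+o_P(1).$$
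Whp the count on the right can be read from the record. ∎

## 6. The maximum over finitely many paths

The next lemma removes the need for (D).

**Lemma 9.** Let $1\le\ell\le\ell_\beta$, and consider $\ell$ independent chains.

- (a) Suppose all start from state $0$ at time $0$, with common visits $0=\tau_0^*<\tau_1^*<\cdots$. For $0<c<\beta_\ell$, we have $\tau^*_{\lceil n^c\rceil}/n\to0$ in probability.
- (b) Suppose they start from state $0$ at times $d_1,\dots,d_\ell\in[0,\delta N]$, where $0<\delta<1/4$. As $N\to\infty$, uniformly in the $d_j$, the probability of a common visit by time $N$ is at least $1-(4\delta)^{\beta_\ell}-o(1)$.

*Proof.* The common visits in (a) form a renewal process with renewal sequence $u^\ell$. The function $U^*(N)=\sum_{d\le N}u(d)^\ell$ is regularly varying with index $\beta_\ell$. For $\ell=1$ this is Karamata's Tauberian theorem. For $\ell\ge2$ we have $\beta>1/2$, so the asymptotics of $u$ from Section 3 apply. In particular, the renewal process is recurrent.

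Let $\bar F^*(d)=P(\tau_1^*>d)$. Decomposing at the last common visit gives
$$\sum_{d=0}^Nu(d)^\ell\bar F^*(N-d)=1,\qquad\text{so}\qquad\bar F^*(N)\le1/U^*(N).\tag{6.1}$$
Therefore
$$E\big(\tau^*_{\lceil n^c\rceil}\wedge n\big)\le\lceil n^c\rceil\sum_{d<n}\bar F^*(d)=o(n),$$
which proves (a).

Part (b) is trivial for $\ell=1$. For $\ell\ge2$, the same decomposition bounds the probability below by
$$\sum_{2\delta N\le d\le N}\bar F^*(N-d)\prod_ju(d-d_j).$$
In this range $d/2\le d-d_j\le d$. Since $u$ is regularly varying with negative index, $u(d-d_j)\ge(1-o(1))u(d)$ uniformly. By (6.1), the sum is at least
$$(1-o(1))\Big(1-\frac{U^*(2\delta N)}{U^*(N/2)}\Big)\to1-(4\delta)^{\beta_\ell}.\qquad∎$$

For each $n$, let $s^1,\dots,s^J$ be independent with law $\mu_n$. By Lemma 6 and Skorokhod's representation, we may realize them on one probability space so that, almost surely,
$$\big(\Lambda_n(\cdot,s^j),R_n(s^j)/n\big)\to(m\Lambda_j,\mathcal R_j),\qquad j\le J.\tag{6.2}$$
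The paths themselves are sampled from their conditional laws given these pairs.

Fix nonzero reals $x_1,\dots,x_J$. For $1\le|S|\le\ell_\beta$, put $g_S=\beta_{|S|}^{1/p}\|(\hat x_j)_{j\in S}\|_q$.

**Lemma 10.** Assume (K$_p$). For every nonempty relatively open interval $I\subset[0,1]$,
$$\zeta_n(I):=l_n^{-1}\max_{k/n\in I}\sum_{j\le J}x_jf(T^ks^j)\ \longrightarrow\ 0\vee\max\{g_S:1\le|S|\le\ell_\beta,\ \mathcal R_S\cap I\neq\emptyset\}$$
in probability.

*Proof.* **Tail estimates.** Let $\ell=|S|\le\ell_\beta$, and let $\chi_S=\sum_{j\in S}x_j\xi^{(j)}$, where the $\xi^{(j)}$ are independent copies of $\xi$. We claim:

- (i) If $y>g_S$, then $nw_n^{-\ell}P(\chi_S>yl_n)\to0$.
- (ii) If $\hat x_j>0$ for all $j\in S$ and $0<y<g_S$, then $n^cP(\chi_S>yl_n)\to\infty$ for some $c\in(0,\beta_\ell)$.

For $p=\infty$, both follow from the definition of $e_\pm$. Let $p<\infty$. For $t>0$ we have
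$$P(x_j\xi>tl_n)=n^{-(t/\hat x_j)^p+o(1)},$$
read as decay faster than every power when $\hat x_j=0$. Hölder's inequality for $p>1$, and concavity for $p\le1$, give
$$\min\Big\{\sum_{j\in S}(t_j/\hat x_j)^p:\ t_j\ge0,\ \sum_{j\in S}t_j=y\Big\}=\beta_\ell(y/g_S)^p,\tag{6.3}$$
with the convention $0/0=0$.

On $\{\chi_S>yl_n\}$, some $t$ in the finite grid $(\delta\mathbb Z\cap[0,y])^S$ satisfies $\sum_jt_j\ge y-\ell\delta$ and $(x_j\xi^{(j)})^+\ge t_jl_n$ for all $j$. Since $nw_n^{-\ell}=n^{\beta_\ell+o(1)}$, a union bound with small $\delta$ gives (i).

For (ii), take a minimizer $t$ in (6.3). Bound the probability below by that of the event that $x_j\xi^{(j)}>(t_j+\delta)l_n$ for all $j\in S$, with $\delta$ small.

**Upper bound.** Let $S(k)=\{j:s_k^j=0\}$. By (6.2), almost surely for large $n$, every $k\in nI$ with $S(k)\neq\emptyset$ has $\mathcal R_{S(k)}\cap\bar I\neq\emptyset$. Almost surely this forces $|S(k)|\le\ell_\beta$ and $\mathcal R_{S(k)}\cap I\neq\emptyset$.

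For fixed $k$ and $S$, the probability that $S(k)=S$ and the sum at time $k$ exceeds $yl_n$ is at most $w_n^{-|S|}P(\chi_S>yl_n)$. Summing over $k$ and using (i) gives the upper bound.

**Lower bound.** Each path visits a given time $k\le n$ with probability $1/w_n$. Hence $\zeta_n(I)\ge0$ whp.

Removing from $S$ an index with $\hat x_j=0$ enlarges $\mathcal R_S$ and does not decrease $g_S$. So we may fix $S$, $y$ and $c$ as in (ii). Let $a<b$ be the endpoints of $I$, and put
$$\Omega_\epsilon=\{\mathcal R_S\cap(a,b-3\epsilon)\neq\emptyset\}.$$
It suffices to show that $P(\Omega_\epsilon,\ \zeta_n(I)\le y)\to0$ for each $\epsilon>0$.

Let $N=\lfloor\epsilon n\rfloor$, and let $t_j(i)$ be the first visit of $s^j$ at or after time $i$. Let $i^*$ be the first integer $i>na$ with $\max_{j\in S}t_j(i)\le i+\delta N$. On $\Omega_\epsilon$, (6.2) gives $i^*<n(b-3\epsilon)$ for all large $n$.

Each $t_j$ is nondecreasing. So the event
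$$\{i^*=i,\ t_j(i)=i+d_j\text{ for all }j\in S\}$$
depends on each $s^j$ only up to time $i+d_j$. Given this event, the continuations are independent with law $P_0$, and Lemma 9(b) applies.

Let $k^*$ be the first common visit after $na$ of the paths in $S$. We obtain
$$\limsup_nP\big(\Omega_\epsilon,\ k^*\ge n(b-2\epsilon)\big)\le(4\delta)^{\beta_\ell}.$$
The left side does not depend on $\delta$, so it is zero.

At $k^*$ these paths restart independently. By Lemma 9(a), the next $\lceil n^c\rceil$ common visits occur within $\epsilon n$ steps whp. Consider the values of $\sum_{j\in S}x_jf(T^ks^j)$ at these visits.

- If $p<\infty$, they are i.i.d. copies of $\chi_S$, because each excursion ends no later than the next common visit.
- If $p=\infty$, they form a stationary ergodic sequence with marginal law that of $\chi_S$, and the law of this sequence does not depend on $n$.

In either case, (ii) implies that whp one of them exceeds $yl_n$. The first such time depends only on $(s^j)_{j\in S}$. When it is at most $n$, each remaining path visits it with conditional probability $1/w_n\to0$. This proves the lower bound. ∎

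## 7. Proofs of Theorems 3 and 4

### Proof of Theorem 3

As in [14] and [1], we first keep only the large jumps. Fix $\epsilon\in(0,1)$ and put
$$X_k^\epsilon=\int_{|x|>\epsilon b_n}xf(T^ks)\,d\Pi .$$
Let $M_n^\epsilon$ be its sup measure. Let $\eta^\epsilon$ be defined like $\eta$, using only the points with $|U_j|>\epsilon$. Since $\beta_\ell$ decreases in $\ell$,
$$0\le\eta(I)-\eta^\epsilon(I)\le\ell_\beta\max(e_+,e_-)\,\epsilon.\tag{7.1}$$

**Step 1: small jumps in the maximum.** We show that, for a constant $C$ not depending on $\epsilon$,
$$\max_{k\le n}|X_k-X_k^\epsilon|\le C\epsilon b_nl_n\quad\text{whp}.\tag{7.2}$$
By (K$_p$), there is $C_0$ with $nP(|\xi|>C_0l_n)\to0$. A first moment bound shows that whp
$$|f(T^ks)|\le C_0l_n\quad\text{for all }k\le n\text{ and all }(x,s)\in\Pi\text{ with }|x|>1.\tag{7.3}$$

Put $y=\sqrt{b_n}$. Then $\bar\rho(y)=n^{-(1-\beta)/2+o(1)}$, so (3.3) gives $N_n^*(y)\le3/(1-\beta)$ whp. Thus whp the jumps with $y<|x|\le\epsilon b_n$ contribute at most $3C_0\epsilon b_nl_n/(1-\beta)$ in absolute value at each time.

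The contribution of the jumps $|x|\le y$ to $X_k$ has mean $O(y)$. For $j\ge2$, its $j$th cumulant is $E\xi^j\int_{|x|\le y}x^j\rho(dx)=O(y^j)$. Its $j$th moment is therefore $O(y^j)$. Taking $j$ large and even, its maximum modulus over $k\le n$ is $O_P(n^{1/j}y)=o_P(b_n)$. This proves (7.2).

**Step 2: large jumps.** Consider the points with $|x|>\epsilon b_n$ and $\varphi\le n$. Their rescaled sizes $x/b_n$ form a finite Poisson process, which converges in law to $\{U_j:|U_j|>\epsilon\}$. Their paths are i.i.d. with law $\mu_n$ and are independent of the sizes.

Couple the number of points and their sizes so that they converge almost surely. Independently, couple the paths as in (6.2). By (7.3), replacing the sizes by their limits changes $M_n^\epsilon/(b_nl_n)$ by $o_P(1)$. Lemma 10 then gives
$$M_n^\epsilon(I)/(b_nl_n)\to\eta^\epsilon(I)\quad\text{in probability}\tag{7.4}$$
for every nonempty open interval $I$.

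Together with (7.1) and (7.2), this proves that $M_n/(b_nl_n)$ converges in law to $\eta$ jointly on any finite family of intervals, for every $\alpha>0$.

The maxima over finitely many intervals are functions of a record of bounded size. So for $\alpha\ge2$, Theorem 1(b) completes the proof of part (a).

**Step 3: the sum for $\alpha<2$.** Put $Z_n^\epsilon=Z_n-b_n^{-1}Y_n^{[-\epsilon b_n,\epsilon b_n]}$. By (3.2),
$$Z_n^\epsilon(t)=\int_{|x|>\epsilon b_n}\frac x{b_n}\Lambda_n(t,s)\,d\Pi-m\frac{\lfloor nt\rfloor}n\,w_n\int_{\epsilon b_n<|x|\le b_n}\frac x{b_n}\,\rho(dx).$$
In the coupling of Step 2, $Z_n^\epsilon\to Z^\epsilon$ uniformly, simultaneously with (7.4). Lemma 7 and Karamata's theorem give
$$\limsup_nE\sup_t|Z_n(t)-Z_n^\epsilon(t)|^2\le C\epsilon^{2-\alpha}.\tag{7.5}$$

For $\epsilon'<\epsilon$, (3.1) shows that the increments of $Z^\epsilon-Z^{\epsilon'}$ have second moment at most $C\epsilon^{2-\alpha}|t-t'|^{1+\beta}$. By Kolmogorov's criterion, $Z^\epsilon$ converges to a limit $Z$ in $L^2(\Omega;C[0,1])$.

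Letting $\epsilon\downarrow0$ and using (7.1), (7.2) and (7.5) proves the joint convergence in part (b). The convergences $Z_n^\epsilon\Rightarrow Z^\epsilon$ and $Z_n\Rightarrow Z$ did not use (K$_p$).

**Step 4: dependence.** Assume $m\ne0$ and $c_+e_++c_-e_->0$. Let $\eta^*=\eta([0,1])$. Every $\mathcal R_j$ is nonempty, so
$$\beta^{1/p}\max_j\hat U_j\le\eta^*\le\ell_\beta\max_j\hat U_j .$$
Hence $P(\eta^*>y)\ge cy^{-\alpha}$ for some $c>0$ and all large $y$.

Take $\Lambda$ independent of $Z$. For each $K$, the Mecke formula gives, as $y\to\infty$,
$$P(|Z(1)|\le K,\ \eta^*>y)\le\int_{\hat x>y/\ell_\beta}P\big(|Z(1)+mx\Lambda(1)|\le K\big)\,\nu_\alpha(dx)=o(y^{-\alpha}),$$
because $\Lambda(1)>0$ almost surely. So $P(|Z(1)|\le K\mid\eta^*>y)\to0$ for every $K$, which rules out independence.

If $f=1_A$, then $\hat x=x^+$ and $m=1$. The same estimate then applies to the event $\{Z(1)\le0\}$, which proves (2.1). ∎

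### Proof of Theorem 4

Fix $\epsilon\in(0,1)$, and delete from $\Pi$ the points with $x<-\epsilon b_n$. Let $X'$ be the resulting sequence, $\mathcal O_n'$ its record, and $K'$ the union of its selected sets. The deleted points are independent of $X'$.

The probability that a deleted point visits $K'$ is at most
$$r_n\bar\rho(\epsilon b_n)=O(r_n/w_n)\to0 .$$
If none does, then $X\le X'$ everywhere, with equality on $K'$. In that case $\mathcal O_n=\mathcal O_n'$.

Since $c_+=0$, whp there is no point with $x>\epsilon b_n$ and $\varphi\le n$. So whp $Z_n^\epsilon$ equals a function of the deleted points alone. Hence, for events $E_n$ as in (C), the law of $Z_n^\epsilon$ given $E_n$ converges to that of $Z^\epsilon$. Letting $\epsilon\downarrow0$ and using (7.5) verifies (C). ∎

### Proof of Corollary 5

If (G) holds or $c_+=0$, apply Theorem 1(b) or Theorem 4 to the maxima over finitely many intervals. Together with the convergence criterion in Section 3, this gives both independence statements.

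If $\alpha<2$ and $c_+>0$, convergence independently of $\max_{k\le n}X_k$ would make $Z(1)$ and $\eta^*$ independent. This contradicts Step 4 above. ∎
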